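\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}

\title{Quartic double solids with no decomposition\\ of the diagonal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's theorem that the desingularization of a very general quartic double solid with $k\leq 7$ nodes has no integral cohomological decomposition of the diagonal, and so is not stably rational. We degenerate to a single explicit double solid, branched along the Choi--Lam quartic, and obtain a contradiction from a cap product on the singular fiber. The proof uses neither Brauer groups, nor the integral Hodge conjecture for uniruled threefolds, nor the theory of $K3$ surfaces.
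\end{abstract}

\section{Introduction}

Let $Y$ be a smooth connected complex projective threefold. A \emph{cohomological decomposition of the diagonal} of $Y$ is an equality
\begin{equation}\label{dec}
[\Delta_Y]=[Y\times \xi]+\sum_j n_j[Z_j]\quad\text{in } H^6(Y\times Y,\Z)=H_6(Y\times Y,\Z),
\end{equation}
where $\xi\in Y$, $n_j\in\Z$, and the $Z_j\subset Y\times Y$ are subvarieties of dimension $3$ which do not dominate the first factor. The decomposition is called \emph{Chow-theoretic} if it holds in ${\rm CH}^3(Y\times Y)$. A stably rational $Y$ has a Chow-theoretic decomposition (see \cite{ACTP}, \cite{CTP}), and therefore a cohomological one.

\subsection{Decomposition of the diagonal and stable rationality}

A quartic double solid is a double cover $X_f=\{u^2=f\}$ of $\PP^3$, where $f$ is a quartic form. Our purpose is to reprove the main theorem of \cite{V15}.

\begin{theo}[Voisin]\label{main}
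Let $0\leq k\leq 7$, and let $Y$ be obtained by blowing up the nodes of a very general quartic double solid with $k$ nodes. Then $Y$ has no cohomological decomposition of the diagonal. Consequently $Y$ has no Chow-theoretic decomposition of the diagonal and is not stably rational.
\end{theo}

\begin{rema}\label{family}{\rm
As in \cite{V15}, the family meant here is the one whose nodes are in general position. Let $\Omega_k\subset(\PP^3)^k$ be the open set of tuples $(p_1,\dots,p_k)$ such that being singular at all the $p_j$ imposes $4k$ independent linear conditions on quartic forms. Let $T_k$ be the set of $(p_1,\dots,p_k,f)$ such that $(p_j)\in\Omega_k$, and $f$ is singular at the $p_j$ and is not a square. It is open in a vector bundle over $\Omega_k$, hence irreducible. The theorem concerns the very general point of the open subset $T_k^0$ where the $p_j$ are nodes of $f$ and $f$ has no other singularity. These sets are nonempty by Lemma \ref{example}, (iii).}
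\end{rema}

These threefolds have no torsion in their cohomology (see \cite{End}, \cite{V15}), so the Artin--Mumford criterion does not apply to them directly. Voisin deduced from the case $k=7$ that a unirational threefold can fail to have a universal codimension $2$ cycle. We recall this application in Corollary \ref{universal}.

\subsection{Earlier work and method of proof}

The proof in \cite{V15}, which is also the one recalled in \cite[Section 2]{V26}, has three substantial ingredients.
\begin{enumerate}
\item A decomposition is specialized to a nodal fiber and then rebuilt on its desingularization. The second step is carried out using the integral Hodge conjecture for uniruled threefolds \cite{V06}.
\item The desingularized double solid branched along a general quartic symmetroid has torsion in $H^3$. This is the theorem of Artin and Mumford \cite{AM}; Beauville \cite[6.3]{Bea} gives a concise proof using the Brauer group.
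\item Such a symmetroid is a limit of quartics with seven nodes in general position. This is shown by a monodromy computation and a study of linear systems on $K3$ surfaces.
\end{enumerate}
The result was extended to nine nodes in \cite{ACMV}; we do not consider that extension. The Chow-theoretic form of the method has been made much more flexible in \cite{CTP}, \cite{Tot}, \cite{Sch}. However, the cohomological statement is stronger: Ottem \cite{Ott} has shown that the two kinds of decomposition are inequivalent even for desingularized quartic double solids.

We keep Voisin's idea of specializing the decomposition, and the idea of Artin and Mumford of using a symmetroid. The three ingredients are replaced as follows.
\begin{enumerate}
\item We descend a cohomology class to the singular fiber instead of lifting the decomposition to its desingularization (Theorem \ref{criterion}). No class then has to be shown algebraic. Schreieder \cite{Sch} avoids the lifting in the Chow-theoretic setting by other means. The last step of our argument, that $H^1$ of a surface has no torsion, is the one used for smooth varieties in \cite{V13}.
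\item The torsion class is a differential in the Leray spectral sequence of a family of quadrics (Proposition \ref{torsion}). It is nonzero because of a parity property of the universal quadric, which we take from Beauville's proof. A different topological computation, for higher-dimensional analogues, is given in \cite{OR}.
\item We use the single quartic
\begin{equation}\label{CL}
F=w^4+x^2y^2+y^2z^2+z^2x^2-4xyzw.
\end{equation}
It has exactly seven singular points, and one sees that they define a point of $\Omega_7$ by multiplying a few quadrics.
\end{enumerate}
The form $F$ was introduced by Choi and Lam \cite{CL} as an extremal nonnegative form which is not a sum of squares. For the relation between such forms and symmetroids, see \cite{BHORS}.

From now on, varieties are complex and quasi-projective, and homology and cohomology have coefficients in $\Z$.

\section{A degeneration criterion}

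The following statement is all that we need about degenerations.

\begin{theo}\label{criterion}
Let $\cX\to T$ be a flat projective family of integral threefolds over an irreducible variety. Let $\cY\to T^0$ be a smooth projective family over a dense open set $T^0\subset T$, with a $T$-morphism $\cY\to\cX$ which is birational on each fiber over $T^0$. Suppose that some fiber $X=\cX_o$, $o\in T$, has finite singular locus $\Sigma$. Let $\rho:\widetilde X\to X$ be a projective desingularization which is an isomorphism over $U=X\setminus\Sigma$, and put $E=\rho^{-1}(\Sigma)$. Assume that

(a) $H_3(E)=0$ and $H_2(E)$ has no torsion;

(b) $H^3(U)$ contains a nonzero torsion class.

\noindent Then for very general $t\in T^0$, $\cY_t$ has no cohomological decomposition of the diagonal.
\end{theo}

\begin{proof}
Suppose that the conclusion fails. We first specialize (\ref{dec}) to $X$, following \cite{V15}, and then show that the resulting equality is impossible.

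\medskip
\emph{Step 1. Specialization.} By the existence of relative Hilbert schemes, the data $(t,\xi,(n_j,Z_j)_j)$ which can appear on the right of (\ref{dec}) for $Y=\cY_t$ are parameterized by countably many smooth connected varieties $S\to T^0$. Over each $S$, the $n_j$ are constant and the $Z_j$ form flat families. As $\cY\to T^0$ is topologically locally trivial, (\ref{dec}) holds either at all points of $S$ or at none. By our supposition, some $S$ on which it holds dominates $T$.

A partial compactification of $S$ which is proper over $T$ has a point above $o$. Take an irreducible curve through this point which meets $S$, then normalize and shrink it. We get a smooth curve $C$, a point $0\in C$, and a morphism $C\to T$ which sends $0$ to $o$ and lifts to $S$ on $C\setminus\{0\}$.

Let $\cW=\cX_C\times_C\cX_C$. We push forward our data from $\cY$ to $\cX$ over $C\setminus\{0\}$ and take closures. The points $\xi$ give a section $\sigma$ of $\cX_C\to C$, and the cycles $\sum n_jZ_j$ give a $4$-cycle $\cZ$ on $\cW$. All components of
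$$\Gamma=\Delta_{\cX_C/C}-\cX_C\times_C\sigma(C)-\cZ$$
dominate $C$, and $[\Gamma_c]=0$ in $H_6(\cW_c)$ for $c\neq0$.

The compact algebraic set $\cW_0=X\times X$ is a retract of a Euclidean neighborhood in $\cW$. So for a small disc $\mathbb D$ around $0$, the map $H_6(\cW_0)\to H_6(\cW_{\mathbb D})$ is injective. The class of $\Gamma_c$ in $H_6(\cW_{\mathbb D})$ does not depend on $c\in\mathbb D$, since it is the cap product of the Borel--Moore class of $\Gamma$ with the pull-back of the generator of $H^2_c(\mathbb D)$. Hence
\begin{equation}\label{dec0}
[\Delta_X]=[X\times\sigma(0)]+[\cZ_0]\quad\text{in } H_6(X\times X).
\end{equation}
The first projection maps each component of $\cZ$ onto a subvariety of $\cX_C$ which has dimension $\leq3$ and dominates $C$. Thus every component $Z$ of the $3$-cycle $\cZ_0$ satisfies $\dim pr_1(Z)\leq 2$.

\medskip
\emph{Step 2. The cap product.} By duality, $H^m(\widetilde X,U)=H_{6-m}(E)$, so there is an exact sequence
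$$H_3(E)\to H^3(\widetilde X)\to H^3(U)\to H_2(E).$$
By (a) and (b), there is a torsion class $\alpha\in H^3(\widetilde X)$ with $\alpha_{|U}\neq0$. Assumption (a) also gives $H^3(E)=0$, so $\alpha$ comes from $H^3(\widetilde X,E)=H^3(X,\Sigma)$. Therefore $\alpha=\rho^*\beta$ for some $\beta\in H^3(X)$, which need not be torsion. We apply to (\ref{dec0}) the homomorphism
$$\Phi:H_6(X\times X)\to H_3(X),\qquad \Phi(\gamma)=pr_{1*}(pr_2^*\beta\frown\gamma).$$
The class $\Phi([\Delta_X])=\beta\frown[X]$ is nonzero, since its restriction to the Borel--Moore homology of $U$ is Poincar\'e dual to $\alpha_{|U}$. We have $\Phi([X\times\sigma(0)])=0$, since $pr_2$ is constant on $X\times\sigma(0)$.

Finally, let $Z$ be a component of $\cZ_0$, and let $\iota:D\to pr_1(Z)\subset X$ be a projective desingularization. Since $\dim D\leq2$, the variety $pr_2(Z)$ has positive dimension and so meets $U$. We can thus choose a projective desingularization $Z'$ of $Z$ on which the two projections lift to morphisms $g_1:Z'\to D$ and $g_2:Z'\to\widetilde X$. The projection formula gives
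$$\Phi([Z])=\iota_*\,g_{1*}(g_2^*\alpha\frown[Z']).$$
Here $g_{1*}(g_2^*\alpha\frown[Z'])$ is a torsion element of $H_3(D)$. But $H_3(D)$ has no torsion: it equals $H^1(D)$ if $D$ is a surface, and vanishes otherwise. So $\Phi([Z])=0$ for every such $Z$, which contradicts (\ref{dec0}).
\end{proof}

\section{Application to quartic double solids}

Assumption (b) will be provided by the following result.

\begin{prop}\label{torsion}
Let $q_1,\dots,q_4$ be quadratic forms on $\C^4$ with no common zero in $\PP^3$, and let $f$ be the determinant of $xq_1+yq_2+zq_3+wq_4$. Assume that the quartic $f$ has finitely many singular points in $\PP^3$, and let $U$ be the smooth locus of $X_f$. Then $H^3(U)$ contains an element of order $2$.
\end{prop}

Everything else is a computation with the form (\ref{CL}).

\begin{lemm}\label{example}
(i) The form $F$ is the determinant of $xq_1+yq_2+zq_3+wq_4$ for some quadratic forms $q_1,\dots,q_4$ with no common zero in $\PP^3$.

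(ii) The quartic $F$ has exactly seven singular points $p_1,\dots,p_7$, and $X_F$ has a desingularization as in Theorem \ref{criterion} satisfying (a).

(iii) For $k\leq7$, we have $(p_1,\dots,p_k,F)\in T_k$ and $T_k^0\neq\emptyset$.
\end{lemm}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cX\to T_k$ be the family of the double solids $X_f$. Over $T_k^0$, blowing up the $k$ marked nodes gives a smooth projective family $\cY$. By Lemma \ref{example}, (iii), $X_F$ is a fiber of $\cX$. It satisfies (a) by Lemma \ref{example}, (ii), and it satisfies (b) by Lemma \ref{example}, (i), (ii) and Proposition \ref{torsion}. Theorem \ref{criterion} now applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $Q\subset\PP^3\times\PP^3$ be the universal quadric, with equation $xq_1+yq_2+zq_3+wq_4=0$, where $(x:y:z:w)$ are the coordinates on the first factor. Denote by $H$ and $h$ the hyperplane classes of the first and second factors. Let $\Sigma$ be the singular set of $f$ and put $B=\PP^3\setminus\Sigma$. Let $\pi:Q_B\to B$ be the first projection, and $\nu:U\to B$ the double cover.

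The determinant is singular at matrices of rank $\leq2$, so the fibers of $\pi$ are smooth quadrics or cones over smooth conics. They have no odd cohomology. We claim that
\begin{equation}\label{sheaves}
R^0\pi_*\Z=\Z,\qquad R^2\pi_*\Z=\nu_*\Z,\qquad R^4\pi_*\Z=\Z.
\end{equation}
The first equality is clear. The last holds because $H^4$ of each fiber is $\Z$, with $h^2$ equal to twice the generator. The second holds over $\{f\neq0\}$, since $H^2$ of a smooth quadric has the two rulings as a basis, and these correspond to the two square roots of the determinant. Near a point of $B$ where $f=0$, the branch surface is smooth and the local monodromy exchanges the rulings. Its invariants are generated by their sum $h$. The class $h$ also generates the group $H^2\cong\Z$ of the cone, as it has degree $1$ on a line. Thus $R^2\pi_*\Z$, like $\nu_*\Z$, is the direct image of its restriction to $\{f\neq0\}$. This proves (\ref{sheaves}).

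Consider the Leray spectral sequence of $\pi$. Its odd rows vanish, so $E_3=E_2$, and the only differentials that can be nonzero on $E^{0,4}$ are $d_3$ and $d_5$. The group $H^5(B)=H_1(\PP^3,\Sigma)$ has no torsion, and $\pi_*(h^2\smile\pi^*\eta)=2\eta$ for $\eta\in H^5(B)$. Hence $\pi^*$ is injective on $H^5(B)=E_2^{5,0}$, which forces $d_5=0$. Since $E_2^{0,4}=\Z$ and $E_2^{3,2}=H^3(B,\nu_*\Z)=H^3(U)$, we obtain an exact sequence
$$H^4(Q_B)\xrightarrow{\ \deg\ }\Z\xrightarrow{\ d_3\ }H^3(U),$$
where $\deg$ is the degree on a fiber.

It remains to see that the image of $\deg$ is $2\Z$. As the $q_j$ have no common zero, the second projection makes $Q$ a $\PP^2$-bundle over $\PP^3$. So $Q$ is a smooth fivefold and $H^4(Q)$ is generated by $H^2$, $Hh$, $h^2$, whose degrees on a fiber of $\pi$ are $0$, $0$, $2$. Finally, $H^4(Q)\to H^4(Q_B)$ is surjective. Indeed, $Q\setminus Q_B$ is a finite union of complex surfaces, so $H^5(Q,Q_B)=H_5(Q\setminus Q_B)=0$.
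\end{proof}

\begin{proof}[Proof of Lemma \ref{example}]
(i) With $i=\sqrt{-1}$, consider the quadratic form in $a,b,c,d$
$$x(a^2+b^2)+iy(c^2-d^2)+2iz(a+c)(b+d)+2w(bc-ad).$$
Its matrix is
$$\begin{pmatrix}
x&iz&0&iz-w\\
iz&x&iz+w&0\\
0&iz+w&iy&iz\\
iz-w&0&iz&-iy
\end{pmatrix},$$
with determinant
$$x^2y^2+y^2z^2+z^2x^2+ixy\big((iz+w)^2-(iz-w)^2\big)+\big((iz)^2-(iz+w)(iz-w)\big)^2=F.$$
Suppose that the coefficients of $x,y,z,w$ in the quadratic form all vanish at $(a,b,c,d)$. Since $bc=ad$, the vectors $(a,b)$, $(c,d)$, $(a+c,b+d)$ lie on one line through $0\in\C^2$. They are zeros of $s^2+t^2$, $s^2-t^2$, $st$ respectively, and no two of these binary forms vanish on the same line. So two of the three vectors are zero, whence $a=b=c=d=0$.

\medskip
(ii) At a singular point, $\partial_wF=0$ gives $xyz=w^3$. If $w=0$, this equation and $F=0$ force two of $x,y,z$ to vanish. If $w=1$, then $x\partial_xF=0$ reads $x^2y^2+z^2x^2=2$. Together with its permutations, this gives $x^2y^2=y^2z^2=z^2x^2=1$, hence $x^2=y^2=z^2=1$. We are left with the seven points
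$$(1:0:0:0),\quad(0:1:0:0),\quad(0:0:1:0),\quad(\epsilon_1:\epsilon_2:\epsilon_3:1),$$
where $\epsilon_l=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$, and all of them are singular. The permutations and even sign changes of $x,y,z$ preserve $F$, so we need only examine $(1:1:1:1)$ and $(1:0:0:0)$.

At $(1:1:1:1)$, the Hessian matrix of $F(x,y,z,1)$ is $4\,{\rm Id}$. So $X_F$ has a node, and blowing it up replaces it by a smooth quadric.

At $(1:0:0:0)$, we have $F(1,y,z,w)=w^4+(y^2+z^2-4wyz+y^2z^2)$. By the Morse lemma with parameter $w$, a local analytic equation of $X_F$ is $u^2=y^2+z^2+w^4$. Blowing up the point gives a quadric cone as exceptional divisor. The only remaining singularity is the node $u^2=y^2+z^2+w^2$ at its vertex, and a second blow-up replaces this vertex by a smooth quadric.

A smooth quadric and a quadric cone minus its vertex are both paved by affine spaces, so the same is true of $E$. Hence $H_*(E)$ is free and concentrated in even degrees (see \cite[Example 19.1.11]{Ful}).

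\medskip
(iii) The seven quadrics
$$x^2-w^2,\quad y^2-w^2,\quad z^2-w^2,\quad w(w+\epsilon_1x+\epsilon_2y+\epsilon_3z),$$
numbered $A_1,\dots,A_7$ in the same order as the points, satisfy $A_j(p_m)\neq0$ if and only if $j=m$. The quadrics
$$G_1=xw-yz,\qquad G_2=yw-zx,\qquad G_3=zw-xy$$
vanish at all seven points, with independent differentials. By symmetry it suffices to check this at $(1:0:0:0)$, where the differentials are $dw,-dz,-dy$, and at $(1:1:1:1)$, where the Jacobian determinant in $x,y,z$ is $-4$. It follows that the four quartics
$$A_j^2,\quad A_jG_1,\quad A_jG_2,\quad A_jG_3$$
are singular at $p_m$ for $m\neq j$, while their $1$-jets at $p_j$ are independent. So the $28$ conditions for being singular at $p_1,\dots,p_7$ are independent, and $(p_1,\dots,p_k,F)\in T_k$.

Finally, solving $G_1=G_2=G_3=0$ gives the seven points and $(0:0:0:1)$, where $F\neq0$. The linear system spanned by $F$, the $G_l^2$ and the $A_j^2$ with $j>k$ thus has base locus $\{p_1,\dots,p_k\}$. Its members are singular at these points, and the member $\sum G_l^2$ has nodes there. By Bertini's theorem, its general member gives a point of $T_k^0$.
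\end{proof}

The proof of Theorem \ref{main} is now complete. We end with its application to codimension $2$ cycles. The deduction is that of \cite{V15}, and the results quoted in it were not used above.

\begin{coro}[Voisin]\label{universal}
Let $Y$ be as in Theorem \ref{main} with $k=7$, and let $J$ be its intermediate Jacobian. Then no family of homologically trivial codimension $2$ cycles on $Y$, parameterized by a smooth connected projective variety $M$, has an Abel--Jacobi map $M\to J$ which is surjective with rationally connected general fiber. In particular, $Y$ has no universal codimension $2$ cycle, that is, no such family with $M=J$ induces the identity of $J$.
\end{coro}

\begin{proof}
By \cite[Theorem 4.9]{V13} and \cite{V06}, a rationally connected threefold which carries such a family has a cohomological decomposition of the diagonal, provided that its cohomology has no torsion and that the minimal class $\theta^{g-1}/(g-1)!$ of $(J,\theta)$, $g=\dim J$, is algebraic. We check these conditions for $Y$.

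Projection from a node makes $Y$ birational to a conic bundle with a rational bisection. So $Y$ has a unirational parametrization of degree $2$; it is therefore rationally connected and has no odd torsion. It has no $2$-torsion by \cite{End}, as there are fewer than ten nodes. The seven nodes impose independent conditions on quadrics, so $g=3$ by \cite[Corollary 2.32]{Cle}. Thus $(J,\theta)$ is a product of Jacobians of curves, and its minimal class is algebraic. The existence of the family would now contradict Theorem \ref{main}.
\end{proof}

\begin{rema}{\rm
By a separate result of \cite{V15}, Corollary \ref{universal} implies in turn that the third unramified cohomology group of $Y$ with coefficients in $\mathbb{Q}/\Z$ is not universally trivial.}
\end{rema}

\end{document}
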